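\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\E}{\mathbb E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title{\textsc{A short proof of algebraic consistency\\ for large spectral density estimators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barigozzi and Farn\`e estimate a low rank plus sparse spectral density matrix by fitting the smoothed periodogram under a nuclear norm and an $l_1$ penalty. We give a short, self-contained proof of their consistency theorem, with the same thresholds and rates and under weaker assumptions. A Schur complement identity shows that two thresholding steps send a ball around the true sparse component into a smaller ball. By convexity, every minimizer then has the right rank, no false nonzero entries, and the stated errors. No dual certificate, fixed point theorem, or comparison of tangent spaces is needed. The uniform bound for the smoothed periodogram is also proved directly, from fourth moments. The original claims on signs and inverses need qualifications, which we state and show cannot be omitted.
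\end{abstract}

\section{Introduction}

In a dynamic factor model with sparsely dependent residuals, the spectral density matrix of a $p$-dimensional time series has the form
\[
\Sigma(\theta)=L(\theta)+S(\theta),\qquad \theta\in[-\pi,\pi],
\]
with $L(\theta)$ of low rank and $S(\theta)$ sparse. \citet{BF21}, henceforth BF, estimate both terms by penalized least squares. Their main result bounds the errors uniformly over a frequency grid and asserts exact recovery of the rank and of the sparsity pattern. It appears as their Theorems 4.1 and 4.2, for two classes of filters, and as Theorem 2.1 for strong factors. We follow the numbering of the preprint; the journal version is \citet{BF24}.

BF's proof rests on two substantial external results. The optimization problem is handled by three propositions of \citet{Luo}, which adapt the argument of \citet{CPW}. That argument sets up an auxiliary nonconvex problem on the rank variety, passes to the tangent space at its solution, controls the rotation of tangent spaces, applies Brouwer's theorem, and verifies dual feasibility. \citet{FM} take the same route for covariance matrices. The smoothed periodogram is handled by a theorem of \citet{WZ}, which relies on $m$-dependent approximation and large deviation inequalities for quadratic forms.

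We use neither result. Our starting point is that each block of the objective is minimized by a thresholding operator. If the current sparse matrix is close to the truth in spectral norm, eigenvalue thresholding returns a matrix of exactly the right rank. Its Schur complement therefore vanishes, which makes its error small \emph{entry by entry}. Soft-thresholding then returns a matrix supported on the true pattern and lying in a smaller ball around the truth. Convexity completes the argument.

The closest idea known to us is in \citet{Net}. They analyze a nonconvex hard-thresholding algorithm by alternating between an entrywise bound on the low rank iterate and a support inclusion for the sparse one. Their entrywise bound comes from a series expansion of the eigenvectors. For the convex problem, \citet{HKZ} obtain $l_1$ and nuclear norm error bounds through a dual certificate, and \citet{CFMY} obtain entrywise bounds under random models. Our individual tools are known. The normal component of a rank-preserving perturbation is also shown to be of second order by \citet{CPW}, using perturbation theory. Localizing a minimizer by convexity is standard \citep{HP}. The probabilistic part combines Nemirovski's inequality \citep{DGVW} with the self-normalized supermartingale of \citet{BT}.

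Section \ref{sec:res} defines the estimator and states the result for strong factors. Sections \ref{sec:model} and \ref{sec:cons} give the general assumptions and the general theorem. Appendix \ref{app:proofs} contains all proofs. Appendix \ref{app:compare} derives BF's statements from ours and explains the qualifications on signs and inverses.

\subsection*{Notation}

For a complex matrix $N$, we write $\|N\|_2$ and $\|N\|_F$ for the spectral and Frobenius norms, $\|N\|_\infty=\max_{i,j}|N_{ij}|$, and $\|N\|_1=\sum_{i,j}|N_{ij}|$. The largest number of nonzero entries in a row is $\|N\|_{0,v}$. The eigenvalues of a Hermitian matrix are $\lambda_1\ge\dots\ge\lambda_p$. For a random variable $x$, $\|x\|_{L^k}=(\E|x|^k)^{1/k}$. The letter $C$ without subscript is a constant that may change from line to line and depends on neither $p$ nor the sample size $T$.

\section{Main results}\label{sec:res}

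Given observations $X_1,\dots,X_T\in\mathbb R^p$, a kernel $K$ and a bandwidth $M=M_T$, the smoothed periodogram is
\[
\wt\Sigma(\theta_h)=\frac1{2\pi T}\sum_{t,t'=1}^T K\Big(\frac{t-t'}M\Big)e^{-\mathrm i\theta_h(t-t')}X_tX_{t'}^\top,
\qquad \theta_h=\frac{h\pi}{M},\quad |h|\le M.
\]
All rates are expressed through
\[
\eta_T=\sqrt{M\log M/T}.
\]
For a Hermitian matrix $Y$ and thresholds $\psi,\rho>0$, consider the convex problem of minimizing
\begin{equation}\label{obj}
F(\ul L,\ul S)=\tfrac12\|Y-\ul L-\ul S\|_F^2+\psi\tr(\ul L)+\rho\|\ul S\|_1
\end{equation}
over Hermitian pairs with $\ul L\succeq0$. The estimator $(\wh L(\theta_h),\wh S(\theta_h))$ is any minimizer for $Y=\wt\Sigma(\theta_h)$, and $\wh\Sigma=\wh L+\wh S$.

Two operators on Hermitian matrices describe the partial minimizers.
\begin{enumerate}
\item[(I)] $\mathcal D_\psi$ replaces each eigenvalue $\lambda$ by $(\lambda-\psi)_+$. The unique minimizer of $F(\cdot,\ul S)$ is $\mathcal D_\psi(Y-\ul S)$, the projection of $Y-\ul S-\psi I$ onto the positive semidefinite cone.
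\item[(II)] $\mathcal S_\rho$ replaces each nonzero entry $z$ by $z(1-\rho/|z|)_+$. Minimizing entry by entry, the unique minimizer of $F(\ul L,\cdot)$ is $\mathcal S_\rho(Y-\ul L)$.
\end{enumerate}

For strong factors and boundedly many nonzero entries per row, the result reads as follows.

\begin{thm}\label{th:gdfm}
Let the assumptions of Section \ref{sec:model} hold with $\alpha=1$. Suppose that $\lambda_r(L(\theta))\ge cp$ and $\|S(\theta)\|_{0,v}\le q'$ for all $\theta$, with constants $c>0$ and $q'\ge1$. Fix a sufficiently small constant $\xi>0$, and set $\psi=p\eta_T/\xi$, $\rho=\gamma\psi$ with $\gamma\in[9\xi,1/(6q')]$, and $G=3/\xi$. Then, with probability tending to one as $p,T\to\infty$, at all frequencies $\theta_h$ simultaneously:
\begin{enumerate}
\item $\rk(\wh L)=r$ and $p^{-1}\|\wh L-L\|_2\le G\eta_T$;
\item $p^{-1}\|\wh S-S\|_\infty\le p^{-1}\|\wh S-S\|_2\le G\eta_T$;
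\item $p^{-1}\|\wh\Sigma-\Sigma\|_2\le G\eta_T$;
\item if $\lambda_p(S)\ge2Gp\eta_T$, then $\wh S\succ0$ and $p^{-1}\|\wh S^{-1}-S^{-1}\|_2\le2G\eta_T/\lambda_p(S)^2$;
\item if $\lambda_p(\Sigma)\ge2Gp\eta_T$, then $\wh\Sigma\succ0$ and $p^{-1}\|\wh\Sigma^{-1}-\Sigma^{-1}\|_2\le2G\eta_T/\lambda_p(\Sigma)^2$.
\end{enumerate}
\end{thm}

Parts 1--3 require no relation between $p$ and $T$. Theorem \ref{th:main} below also covers weaker factors and growing $q'$.

\section{Model setup}\label{sec:model}

The data follow
\[
X_t=\sum_{s\ge0}B_su_{t-s}+\sum_{s\ge0}C_se_{t-s},
\]
where $B_s$ is a real $p\times r$ matrix, $C_s$ is a real $p\times p$ matrix, and $1\le r<p$. The two sums have spectral densities $L(\theta)$ and $S(\theta)$. Both are positive semidefinite, and $\rk L(\theta)\le r$.

\begin{Ass}[Innovations]\label{a:innov}
The vectors $(u_t^\top,e_t^\top)^\top$, $t\in\mathbb Z$, are independent and centered, with identity covariance matrix.
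\end{Ass}

\begin{Ass}[Kernel]\label{a:kernel}
The kernel is even, bounded and zero outside $[-1,1]$, and $|K(x)-1|\le C|x|^\kappa$ for some $\kappa>0$. Moreover, $c_1T^{\ul\zeta}\le M\le c_2T^\zeta$, with $c_1,c_2>0$ and $1/(2\kappa+1)<\ul\zeta<\zeta<1$.
\end{Ass}

We measure the size and the memory of the $i$th series by
\[
a_i=\sum_{s\ge0}(1+s)^\kappa a_{is},\qquad a_{is}=\sup_t\|(B_su_t+C_se_t)_i\|_{L^4}.
\]

\begin{Ass}[Filters]\label{a:filter}
For some constants $A>0$ and $\alpha\in(0,1]$, $\max_ia_i\le A$ and $\sum_ia_i^2\le Ap^\alpha$.
\end{Ass}

The autocovariances $\Gamma(k)=\E[X_{t+k}X_t^\top]$ satisfy $|\Gamma_{ij}(k)|\le\sum_{s-s'=k}a_{is}a_{js'}$. Since $1+|s-s'|\le(1+s)(1+s')$,
\begin{equation}\label{cov}
\sum_k(1+|k|)^\kappa|\Gamma_{ij}(k)|\le a_ia_j .
\end{equation}

Identification is expressed through the measures of \citet{CSPW}. Let $P$ be the orthogonal projector onto the range of $L$, and define
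\begin{align*}
\mathcal T(L)&=\{N:(I-P)N(I-P)=0\},& \xi(\mathcal T(L))&=\max\{\|N\|_\infty:N\in\mathcal T(L),\ \|N\|_2\le1\},\\
\Omega(S)&=\{N:N_{ij}=0\text{ if }S_{ij}=0\},& \mu(\Omega(S))&=\max\{\|N\|_2:N\in\Omega(S),\ \|N\|_\infty\le1\}.
\end{align*}
At each frequency with $\lambda_r(L)>0$ we have
\begin{equation}\label{incoh}
\mu(\Omega(S))\le\|S\|_{0,v},\qquad \xi(\mathcal T(L))\le2\max_i\sqrt{P_{ii}}\le\frac{2A}{\sqrt{\lambda_r(L)}} .
\end{equation}
The first inequality holds because $\|N\|_2$ is at most the largest absolute row or column sum. The second follows from $N=PN+(I-P)NP$ for $N\in\mathcal T(L)$. The third follows from $\lambda_r(L)P_{ii}\le L_{ii}\le\Sigma_{ii}\le A^2$, where the last step uses \eqref{cov}.

\section{Consistency}\label{sec:cons}

The theorem follows from one probabilistic and one deterministic lemma.

\begin{Lemma}\label{l:noise}
Under Assumptions \ref{a:innov}--\ref{a:filter} there is a constant $G_0\ge1$ such that, with probability tending to one as $p,T\to\infty$,
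\[
\max_{|h|\le M}\|\wt\Sigma(\theta_h)-\Sigma(\theta_h)\|_2\le G_0p^\alpha\eta_T,\qquad
\max_{|h|\le M}\|\wt\Sigma(\theta_h)-\Sigma(\theta_h)\|_\infty\le p^\alpha\eta_T .
\]
\end{Lemma}

\begin{Lemma}\label{l:det}
Let $Y=L+S+E$, where $L\succeq0$ has rank $r$ and $S,E$ are Hermitian. Let $\xi\in(0,1]$ and $\mu>0$ be upper bounds for $\xi(\mathcal T(L))$ and $\mu(\Omega(S))$. Suppose that
\[
9\xi\psi\le\rho\le\frac{\psi}{6\mu},\qquad \lambda_r(L)\ge\frac{4\psi}\xi,\qquad \|E\|_2\le\frac\psi2,\qquad \|E\|_\infty\le\frac\rho3 .
\]
Then every minimizer $(\wh L,\wh S)$ of \eqref{obj} satisfies
\begin{align}
&\rk(\wh L)=r, &&\|\wh L-L\|_2\le2\psi, &&\|\wh L-L\|_\infty\le2\rho/3,\label{cL}\\
&\wh S\in\Omega(S), &&\|\wh S-S\|_\infty\le2\rho, &&\|\wh S-S\|_2\le\psi/3.\label{cS}
\end{align}
\end{Lemma}

\begin{thm}\label{th:main}
Let Assumptions \ref{a:innov}--\ref{a:filter} hold. Let $\xi,\mu>0$, which may depend on $p$ and $T$, satisfy $\xi(\mathcal T(L(\theta_h)))\le\xi\le1/(2G_0)$ and $\mu(\Omega(S(\theta_h)))\le\mu$ for all $h$. Set
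\[
\psi=\frac{p^\alpha\eta_T}{\xi},\qquad \rho=\gamma\psi,\qquad \gamma\in\Big[9\xi,\frac1{6\mu}\Big],
\]
and suppose that $\lambda_r(L(\theta_h))\ge4\psi/\xi$ for all $h$. Then, with probability tending to one as $p,T\to\infty$, at all frequencies $\theta_h$ simultaneously:
\begin{enumerate}
\item $p^{-\alpha}\|\wh L-L\|_2\le2\eta_T/\xi$;
\item $p^{-\alpha}\|\wh S-S\|_\infty\le2\gamma\eta_T/\xi$ and $p^{-\alpha}\|\wh S-S\|_2\le\eta_T/(3\xi)$;
\item $p^{-\alpha}\|\wh\Sigma-\Sigma\|_2\le3\eta_T/\xi$;
\item $\rk(\wh L)=r$;
\item for all $i,j$: if $S_{ij}=0$, then $\wh S_{ij}=0$; if $|S_{ij}|>\psi/(3\mu)$, then $\wh S_{ij}\ne0$; and if $|\mathrm{Re}\,S_{ij}|>\psi/(3\mu)$, then $\sgn\mathrm{Re}\,\wh S_{ij}=\sgn\mathrm{Re}\,S_{ij}$.
\end{enumerate}
\end{thm}

\begin{Rem}[Hypotheses]
The theorem treats both of BF's filter classes at once, and the range of $L(\theta)$ may vary with $\theta$. The lower bound on $\lambda_r(L)$ has order $\psi/\xi$, where BF and \citet{Luo} require $\psi/\xi^2$. BF's two-sided restriction on $T$ and their condition that $\psi$ be bounded are not used.
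\end{Rem}

\begin{Rem}[Side constraints]
The convex problem \eqref{obj} is the one solved by BF's algorithm and analyzed in their proof. They also display it with the constraints $\rk(\ul L)\le r$, $\ul S\succeq0$, and a bound on the number of nonzero entries of $\ul S$ that the true $S$ obeys. By \eqref{cL} and \eqref{cS}, all minimizers already meet the rank and cardinality constraints. They also meet $\ul S\succeq0$ when $\lambda_p(S)\ge\psi/3$. Imposing these constraints then leaves the set of minimizers unchanged. We make no claim for the variant in which $\ul S\succeq0$ is binding.
\end{Rem}

\begin{coroll}\label{c:inv}
On the event of Theorem \ref{th:main}, let $H$ be $S(\theta_h)$ or $\Sigma(\theta_h)$, and let $\wh H$ be its estimate. If $\lambda_p(H)\ge6\psi$, then $\wh H\succ0$ and $\|\wh H^{-1}-H^{-1}\|_2\le6\psi/\lambda_p(H)^2$.
\end{coroll}

\section{Conclusions}

Parametric and algebraic consistency both follow from the two thresholding steps that compute the estimator. Weyl's inequality gives the rank, the rank gives an entrywise bound, and that bound gives the support. The time series model enters only through the two noise bounds in Lemma \ref{l:det}. The same lemma therefore applies to sample covariance matrices and to other pre-estimators.

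\appendix
\section{Proofs}\label{app:proofs}

We start with the deterministic lemma, which carries the main idea.

\paragraph{Proof of Lemma \ref{l:det}}
Take any Hermitian $\ul S$ with $\|\ul S-S\|_2\le\psi/2$, and put
\[
L^+=\mathcal D_\psi(Y-\ul S),\qquad S^+=\mathcal S_\rho(Y-L^+),\qquad \Delta=L^+-L .
\]

\emph{Step 1: $L^+$ satisfies \eqref{cL}.} We have $Y-\ul S=L+W$ with $\|W\|_2\le\psi$. By Weyl's inequality, $r$ eigenvalues of $L+W$ are at least $3\psi$ and the others lie in $[-\psi,\psi]$. So $\mathcal D_\psi$ leaves exactly $r$ nonzero eigenvalues and moves no eigenvalue by more than $\psi$. Hence $\rk(L^+)=r$ and $\|\Delta\|_2\le2\psi$.

In an orthonormal eigenbasis of $L$, with $\Lambda$ the $r\times r$ matrix of its nonzero eigenvalues,
\[
L^+=\begin{pmatrix}\Lambda+\Delta_{11}&\Delta_{12}\\ \Delta_{21}&\Delta_{22}\end{pmatrix},
\qquad \Lambda+\Delta_{11}\succeq\Big(\frac{4\psi}\xi-2\psi\Big)I_r\succeq\frac{2\psi}{\xi}I_r .
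\]
The upper left block already has rank $r$, so its Schur complement is zero:
\[
\Delta_{22}=\Delta_{21}(\Lambda+\Delta_{11})^{-1}\Delta_{12},\qquad
\|\Delta_{22}\|_2\le(2\psi)^2\frac{\xi}{2\psi}=2\xi\psi .
\]
Thus $N=(I-P)\Delta(I-P)$ has $\|N\|_2\le2\xi\psi$, while $\Delta-N$ lies in $\mathcal T(L)$ and has spectral norm at most $4\psi$. In the original basis this gives
\[
\|\Delta\|_\infty\le\xi\|\Delta-N\|_2+\|N\|_2\le6\xi\psi\le2\rho/3 .
\]

\emph{Step 2: $S^+$ satisfies \eqref{cS}.} We have $S^+=\mathcal S_\rho(S+E-\Delta)$ and $\|E-\Delta\|_\infty\le\rho$. Therefore $S^+$ vanishes wherever $S$ does, and $\|S^+-S\|_\infty\le2\rho$. It follows that $\|S^+-S\|_2\le2\mu\rho\le\psi/3$.

\emph{Step 3: every minimizer has the form $(L^+,S^+)$.} Let $\mathcal B$ be the set of feasible pairs with $\|\ul S-S\|_2\le\psi/2$. As $F$ is continuous and coercive, it attains its minimum both globally and on $\mathcal B$. Let $(\ul L,\ul S)$ be any minimizer on $\mathcal B$. By (I), $\ul L=L^+$. By Step 2, $(L^+,S^+)\in\mathcal B$, so (II) forces $\ul S=S^+$. Hence all minimizers on $\mathcal B$ satisfy \eqref{cL} and \eqref{cS}.

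Suppose a global minimizer lay outside $\mathcal B$, and join it by a segment to a minimizer on $\mathcal B$. By convexity, $F\le\min_{\mathcal B}F$ along the segment. The segment contains a pair with $\|\ul S-S\|_2=\psi/2$, which is then a minimizer on $\mathcal B$ violating \eqref{cS}. So all global minimizers lie in $\mathcal B$, and the lemma follows. \qed

\paragraph{A maximal inequality for quadratic forms}
We use Nemirovski's inequality in the following form. For independent random vectors $U_m\in\mathbb R^d$, $d\ge2$, and $k\in\{2,4\}$,
\begin{equation}\label{nem}
\Big\|\max_h\Big|\sum_m(U_{mh}-\E U_{mh})\Big|\Big\|_{L^k}\le C\sqrt{\log d}\,\Big(\sum_m\big\|\max_h|U_{mh}|\big\|_{L^k}^2\Big)^{1/2}.
\end{equation}
To see this, symmetrize with random signs. Given the $U_m$, each signed sum is sub-Gaussian with variance proxy $\sigma^2=\sum_m\max_hU_{mh}^2$, so their maximum has conditional $L^k$ norm at most $C\sigma\sqrt{\log d}$. Minkowski's inequality for $\sigma^2$ in $L^{k/2}$ gives \eqref{nem}.

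\begin{Lemma}\label{l:quad}
Let $(x_m,y_m)$, $m\in\mathbb Z$, be independent pairs of real centered variables with fourth moments at most one. Let $M\ge3$, $M\log^4M\le T$, and $s,s'\in\mathbb Z$. For $|h|\le M$, let $w_h(k)$ be complex weights of modulus at most one that vanish for $|k|>M$, and put
\[
Q_h=\sum_{t,t'=1}^Tw_h(t-t')\big(x_{t-s}y_{t'-s'}-\E[x_{t-s}y_{t'-s'}]\big).
\]
Then $\max_h|Q_h|\le C\sqrt{TM}\,(\sqrt{\log M}+R)$, where $C$ is absolute, $R\ge0$, and $\E R^2\le1$.
\end{Lemma}

\begin{proof}
Bounds of this form can be added. So we may take the weights real, write $m=t-s$ and $n=t'-s'$, and treat the cases $m=n$, $m>n$ and $m<n$ separately. The terms with $m=n$ share the weight $w_h(s-s')$. Their total is bounded by the modulus of a centered sum that does not depend on $h$ and has variance at most $T$. The other two cases are symmetric.

The terms with $m>n$ add up to $N_h=\sum_mx_mv_{mh}$. Here $m$ takes $T$ values, and $v_{mh}$ is a linear combination, with coefficients in $[-1,1]$, of the $y_n$ indexed by
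\[
J_m=\{n<m:|m-n+s-s'|\le M\},\qquad |J_m|\le3M .
\]
Let $V_h=\sum_m(1+x_m^2)v_{mh}^2$. Since $x_m$ is independent of $(v_{mh})_h$, we have $\E V_h\le6TM$, and \eqref{nem} with $k=4$ gives
\[
\big\|\max_h(1+x_m^2)v_{mh}^2\big\|_{L^2}\le2\big\|\max_h|v_{mh}|\big\|_{L^4}^2\le CM\log M .
\]
Each set $\{m\}\cup J_m$ meets at most $10M$ of the others, because an intersection requires $m'\in J_m$, $m\in J_{m'}$, or $|m-m'|\le2M$. Greedy coloring therefore splits the $T$ summands of $(V_h)_h$ into at most $11M$ classes, each consisting of independent vectors. The square roots of the class sizes add up to at most $\sqrt{11MT}$. Applying \eqref{nem} with $k=2$ to each class, we find that $V^*=\max_h|V_h-\E V_h|$ satisfies
\begin{equation}\label{Vstar}
\|V^*\|_{L^2}\le C\sqrt T\,(M\log M)^{3/2}.
\end{equation}

For real $z$ we have $e^{z-z^2/2}\le1+z+z^2/2$. Hence $\E\exp\{bx_m-b^2(1+x_m^2)/2\}\le1$ for all real $b$. Conditioning successively on the past gives $\E\exp(\pm\tau N_h-\tau^2V_h/2)\le1$ for every $\tau>0$. Let $Z$ be the average of these exponentials over $h$ and the two signs. There are at most $6M$ of them, $\E Z\le1$, and $\log Z\le\sqrt Z$. Therefore
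\[
\max_h|N_h|\le\frac{\log(6MZ)}\tau+\frac\tau2\max_hV_h
\le\Big(\frac{\log(6M)}\tau+3\tau TM\Big)+\Big(\frac{\sqrt Z}\tau+\frac{\tau V^*}2\Big).
\]
Choose $\tau=\sqrt{\log M/(TM)}$. The first bracket is at most $C\sqrt{TM\log M}$. By \eqref{Vstar}, the second has $L^2$ norm at most $\sqrt{TM}+CM\log^2M\le C\sqrt{TM}$.
\end{proof}

\paragraph{Proof of Lemma \ref{l:noise}}
For large $T$, Assumption \ref{a:kernel} gives $M\ge3$ and $M\log^4M\le T\le M^{2\kappa+1}$. Put $E_h=\wt\Sigma(\theta_h)-\Sigma(\theta_h)$. Its mean is
\[
\E E_h=\frac1{2\pi}\sum_k\Big\{K\Big(\frac kM\Big)\Big(1-\frac{|k|}T\Big)_+-1\Big\}\Gamma(k)e^{-\mathrm ik\theta_h}.
\]
The term in braces has modulus at most $C(|k|/M)^\kappa+CM/T\le C(1+|k|)^\kappa\sqrt{M/T}$. So \eqref{cov} gives $|\E E_{h,ij}|\le Ca_ia_j\eta_T$.

Next expand $X_{it}X_{jt'}$ over pairs of lags $(s,s')$. This writes $E_{h,ij}-\E E_{h,ij}$ as a constant multiple of $T^{-1}\sum_{s,s'}a_{is}a_{js'}Q_h^{ss'}$, where $Q_h^{ss'}$ has the form in Lemma \ref{l:quad} with
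\[
x_m=\frac{(B_su_m+C_se_m)_i}{a_{is}},\qquad y_m=\frac{(B_{s'}u_m+C_{s'}e_m)_j}{a_{js'}},\qquad w_h(k)=\frac{K(k/M)e^{-\mathrm ik\theta_h}}{\sup|K|}.
\]
Terms with $a_{is}a_{js'}=0$ are omitted. Summing the bounds of that lemma and using Minkowski's inequality, we obtain random variables $D_{ij}\ge0$ with
\[
\max_h|E_{h,ij}|\le C\eta_T(a_ia_j+D_{ij}),\qquad \E D_{ij}^2\le a_i^2a_j^2/\log M .
\]
Thus $\E\|D\|_F^2\le A^2p^{2\alpha}/\log M$, so $p^{-\alpha}\|D\|_F\to0$ in probability. Bounding the spectral norm by the Frobenius norm,
\[
\max_h\|E_h\|_2\le C\eta_T(Ap^\alpha+\|D\|_F),\qquad \max_h\|E_h\|_\infty\le C\eta_T(A^2+\|D\|_F).
\]
Both claims follow, since $p^\alpha\to\infty$. \qed

\paragraph{Proof of Theorem \ref{th:main}}
On the event of Lemma \ref{l:noise}, for all $h$,
\begin{equation}\label{event}
\|E_h\|_2\le G_0\xi\psi\le\psi/2,\qquad \|E_h\|_\infty\le\xi\psi\le\rho/9 .
\end{equation}
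Lemma \ref{l:det} then applies at every $\theta_h$. It gives parts 1, 2 and 4, and the triangle inequality gives part 3. Part 5 follows from $\wh S\in\Omega(S)$ and $\|\wh S-S\|_\infty\le2\rho\le\psi/(3\mu)$. \qed

\paragraph{Proof of Corollary \ref{c:inv}}
We have $\|\wh H-H\|_2\le3\psi\le\lambda_p(H)/2$, so $\lambda_p(\wh H)\ge\lambda_p(H)/2$. Take norms in $\wh H^{-1}-H^{-1}=\wh H^{-1}(H-\wh H)H^{-1}$. \qed

\paragraph{Proof of Theorem \ref{th:gdfm}}
Take $\mu=q'$ and any constant $0<\xi\le\min\{1/(2G_0),1/(54q')\}$. By \eqref{incoh}, these bound the two incoherence measures for large $p$. Since $\eta_T\to0$, eventually $cp\ge4p\eta_T/\xi^2=4\psi/\xi$. Apply Theorem \ref{th:main} and Corollary \ref{c:inv}, noting that $3\psi=Gp\eta_T$. \qed

\section{Relation to the original statements}\label{app:compare}

\begin{Rem}[Assumptions]\label{r:ass}
Assumptions \ref{a:innov} and \ref{a:kernel} are contained in BF's Assumption 3.1 and in the hypotheses of their Lemma 4.1. Their Assumption 3.8 is printed for the sums $\sum_sB_s$ and $\sum_sC_s$, but it is said to give geometric decay of the autocovariances. We therefore read it lag by lag: for some $\varrho<1$, the absolute row sums of $B_s$ and $C_s$ are $O(\varrho^s)$, while $\|C_s\|_1$ and the absolute column sums of $B_s$ are $O(p^{\alpha/2}\varrho^s)$. With their bounded fourth moments and fixed $r$, this gives $\max_ia_i=O(1)$ and $\sum_ia_i=O(p^{\alpha/2})$. They also require $\alpha>0$, so Assumption \ref{a:filter} holds.

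The weaker Assumption \ref{a:filter} has a further advantage. BF's row and column bounds force $\|L(0)\|_2=O(p^{\alpha/2})$, which for large $p$ conflicts with their latent eigenvalues of order $p^\alpha$. Our proofs make no use of this conflict, and our hypotheses are free of it. For example, $X_{it}=u_t+e_{it}$ with Gaussian innovations satisfies those of Theorem \ref{th:gdfm}.
\end{Rem}

\begin{Rem}[Rates, rank and support]
In BF's Theorems 4.1 and 4.2, all $L(\theta)$ share one tangent space $\mathcal T$, and all $S(\theta)$ are taken to lie in one space $\Omega$ with at most $q'$ nonzero entries per row. Choosing $\xi=\xi(\mathcal T)$ and $\mu=\mu(\Omega)$ in Theorem \ref{th:main} gives exactly their thresholds. Their latent eigenvalues have order $p^\alpha$, so $\xi\to0$ by \eqref{incoh}. Eventually, then, $\xi\le1/(2G_0)$, and their condition $\lambda_r>G_2\psi/\xi^2$ implies ours. Their Assumptions 3.6 and 3.7 make $\xi\mu$ constant, so $1/\xi\le C\mu\le Cq'$. Parts 1--4 of their theorems follow, including the bound $Cq'\eta_T$ in part 2.

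Their condition that the nonzero off-diagonal entries exceed $G_3\psi/\mu$ in modulus, with $G_3=1/3$, gives exact recovery of the off-diagonal support. When $S(\theta)$ is real it gives the off-diagonal signs as well. This is the case for their basic filters, where $L(\theta)=a(\theta)L^*$ and $S(\theta)=a(\theta)S^*$ for a fixed positive continuous function $a$. Stating the conditions for $L^*$ and $S^*$ only changes the constants by the factor $\min_\theta a(\theta)$.

Parts 1--3 of their Theorem 2.1 follow from Theorem \ref{th:gdfm}. So do parts 4 and 5 when the smallest eigenvalues stay bounded away from zero. The conditions of those parts ensure this whenever $p\eta_T$ stays bounded away from zero.
\end{Rem}

\begin{Rem}[Signs and inverses]
BF's wording goes beyond ours in three places. Once the conflict in Remark \ref{r:ass} is removed, each of the three claims fails without a qualification.

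\emph{(a) Diagonal signs.} BF assert sign recovery for all $i,j$, but impose a lower bound only on off-diagonal entries. We have $\wh S=\mathcal S_\rho(S+E-\Delta)$, and \eqref{cL} and \eqref{event} give $\|E-\Delta\|_\infty\le7\rho/9$. Hence
\begin{equation}\label{diag}
0\le\wh S_{ii}\le(S_{ii}-2\rho/9)_+ .
\end{equation}
Small positive diagonal entries are thus estimated as zero. The lower bound must include the diagonal, as it does in \citet{Luo}.

\emph{(b) Signs of real parts.} For complex entries, a lower bound on the modulus is not enough. Append to the model two Gaussian series, independent of the rest:
\[
X_{1t}=e_{1t},\qquad X_{2t}=e_{2t}+e_{1,t-1}\pm b\,e_{1,t-2}.
\]
Then $2\pi S_{21}(\pi/2)=-\mathrm i\mp b$ has modulus at least one, and $\pi/2$ is on the grid for even $M$. If $b=b_T\downarrow0$ fast enough, the total variation distance between the two sample laws tends to zero. No estimator can then recover the sign of the real part consistently under both.

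\emph{(c) Inverses.} BF absorb the factor $\lambda_p^{-2}$ into a constant. In Theorem \ref{th:gdfm}, take $S=\lambda I_p$ with $\lambda\ge6\psi$, so that $\lambda_p(S)=\lambda_p(\Sigma)=\lambda$. Then $\wh S$ is diagonal and $\wh L$ is singular, so \eqref{diag} bounds both $\lambda_p(\wh S)$ and $\lambda_p(\wh\Sigma)$ by $\lambda-2\rho/9$. Both inverse errors are therefore at least $2\rho/(9\lambda^2)\ge2p\eta_T/\lambda^2$. Parts 4 and 5 of Theorem \ref{th:gdfm} are thus sharp up to a constant, and the factor cannot be dropped when $\lambda\to0$.
\end{Rem}

\end{document}
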